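\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

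\begin{document}

\title[Global deformations of Krichever-Novikov algebras]
{Formal Rigidity and Global Deformations of Krichever-Novikov Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fialowski and Schlichenmaier showed that the formally rigid Witt algebra
jumps, in families over the affine line, to certain algebras of vector
fields of genus zero and one. We determine all Lie algebras of linear
growth to which it can jump. They are the subalgebras of finite
codimension in the Krichever-Novikov algebras of arbitrary genus with at
least two punctures. More generally, every one-parameter deformation of
linear growth of any Krichever-Novikov algebra comes from a family of
curves. This fails for quadratic growth. The proof uses a second result:
the algebraic adjoint cohomology of every Krichever-Novikov algebra
vanishes in all degrees.
\end{abstract}
\maketitle

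\section{Introduction}

A basic task of deformation theory is to describe the objects which lie
near a given one. For a finite-dimensional Lie algebra with vanishing
second adjoint cohomology, all nearby algebras are isomorphic to it. In
infinite dimension this is false. Fialowski and Schlichenmaier
\cite[Thm.~5.3]{FS} constructed families over the affine line whose fiber
at $0$ is the Witt algebra $\W$, while the remaining fibers are isomorphic
to each other but not to $\W$. This happens although $\H^2(\W,\W)=0$.
Their fibers consist of vector fields on an elliptic curve with two
punctures, or on a degeneration of it.

These examples raise three questions. To which algebras can $\W$ jump?
Does every global deformation have a geometric origin? Is formal rigidity
without global rigidity peculiar to $\W$? In this article we answer the
first two questions for algebras of linear growth, show that this
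restriction is needed, and answer the third.

We begin with the definitions. A \emph{curve} $X$ over a field $k$ of
characteristic zero is always smooth, affine and geometrically connected.
Its \emph{punctures} are the points of $\overline X\setminus X$, where
$\overline X$ is the smooth projective model. The
\emph{Krichever-Novikov algebra} of $X$ is $\L_X=\Der_k\O(X)$, see
\cite{KN}. A single puncture is allowed. For $X=\C^*$ we get $\W$, with
\[
l_n=z^{n+1}\partial,\qquad \partial=\frac{d}{dz},\qquad
[l_n,l_m]=(m-n)l_{n+m}.
\]

\medskip
In Section~\ref{S:def} we fix the notions of deformation and of linear
growth. Almost-graded algebras with homogeneous subspaces of bounded
dimension, such as those of \cite{FS}, have linear growth.

\medskip
In Section~\ref{S:rigid} we prove that $\H^q(\L_Y,\L_Y)=0$ for every
complex curve $Y$ and every $q$ (Theorem~\ref{T:rigid}). No continuity or
locality is imposed on the cochains. For $\W$, the case $q=2$ is due to
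Fialowski \cite{Fi} and Schlichenmaier \cite{Sch}, and the case $q=3$ to
Ecker and Schlichenmaier \cite{ES}. Billig and Dykes \cite{BD} computed
the cohomology of the subcomplex of differential cochains on varieties
with uniformizing parameters, and the full cohomology for affine space.
Hennion and Kapranov \cite{HK} treated arbitrary cochains with trivial
coefficients. Like \cite{BD}, we use jets. We also use an algebraic form
of the Gelfand-Fuks filtration by supports \cite[\S2.4]{Fu}.

\medskip
In Section~\ref{S:kn} we recover functions from the Lie bracket by means
of Wronskians. This idea is due to Razmyslov \cite{Ra}. That $\L_X$
determines $X$ is known, see Siebert \cite{Si}.

\medskip
In Section~\ref{S:geom} we show that every deformation of linear growth of
$\L_Y$ over the germ of a curve comes from a unique family of curves
(Theorem~\ref{T:geom}). Wagemann \cite{Wa} studied the passage from
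families of curves to deformations and proved injectivity results for it.
Our theorem gives the converse passage. One step of the proof is close to
the theorem of Buzaglo and Ingalls \cite{BI} that every
infinite-dimensional subalgebra of a Krichever-Novikov algebra has finite
codimension in another one. In our situation no curve is given in advance.
We also see that no $\L_Y$ is globally rigid.

\medskip
Section~\ref{S:jump} contains the main result, Theorem~\ref{T:main}.
\emph{The Witt algebra jumps to a Lie algebra $\g\not\cong\W$ of linear
growth if and only if $\g$ is isomorphic to a subalgebra of finite
codimension in some $\L_X$, where $X$ has at least two punctures.} The
genus is arbitrary. The only other Krichever-Novikov algebra with such
jumps is that of the affine line. The existence half is an application of
the Rees construction to the filtration at a point. This filtration goes
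back to \cite{KN} and is also used in \cite{BI,Ma}; for contractions in
genus one see \cite{FM}. The substance of the theorem is that there are no
other jumps. Finally, we give a jump of quadratic growth which does not
come from a curve. We do not classify deformations of superlinear growth.

\section{Deformations and growth}\label{S:def}

\subsection{Global deformations}
Let $S$ be a complex curve with a marked point $0$, and let $K=\C(S)$. Let
$A$ be either $\O(S)$ or its local ring at $0$, and let $\mathfrak m$ be
the ideal of $0$. The following agrees with \cite[Def.~2.1]{FS}.

\begin{definition}
A \emph{global deformation} of a complex Lie algebra $\L$ over $A$ is a
Lie $A$-algebra $L$, free as an $A$-module, with an identification
$L/\mathfrak mL=\L$. Its \emph{generic fiber} is $L_K=L\otimes_AK$. We say
that $\L$ \emph{jumps} to $\g\not\cong\L$ if there is a global deformation
over some $\O(S)$ whose fibers $L_s$, $s\neq0$, are all isomorphic
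to~$\g$.
\end{definition}

If $\H^2(\L,\L)=0$, then $\L$ is formally rigid, see \cite{Ge} and
\cite[\S2]{FS}. In particular, if $t$ is a local parameter at $0$, then
the $t$-adic completion of $L$ is isomorphic to $\L[[t]]$ with the
$\C[[t]]$-linear extension of the bracket of $\L$, by an isomorphism which
is the identity modulo $t$.

\subsection{Linear growth}
A \emph{filtration} of a Lie algebra $\g$ is a chain of subspaces
$\g_{(0)}\subseteq\g_{(1)}\subseteq\cdots$ with union $\g$ and
$[\g_{(n)},\g_{(m)}]\subseteq\g_{(n+m)}$.

\begin{definition}
A Lie algebra has \emph{linear growth} if it has a filtration with
$\dim\g_{(n)}\le c(n+1)$ for some constant $c$. A deformation has linear
growth if its generic fiber has.
\end{definition}

By intersecting filtrations one sees that linear growth passes to
subalgebras, and that it descends from extensions of the ground field.
There are two basic examples. If $\g=\bigoplus_{i\in\Z}\g_i$ is
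almost-graded, i.e.
$[\g_i,\g_j]\subseteq\bigoplus_{|h-i-j|\le r}\g_h$, and the $\dim\g_i$ are
bounded, take $\g_{(n)}=\bigoplus_{|i|\le n-r}\g_i$. If $\g=\L_X$, let
$\g_{(n)}$ consist of the fields of order at least $1-n$ at every
puncture.

For finitely generated $\g$, the \emph{Gelfand-Kirillov dimension} is
$\limsup\log\dim\g_{(n)}/\log n$, where $\g_{(n)}$ is spanned by the
brackets of length at most $n$ in a finite set of generators.

\section{Formal rigidity of the Krichever-Novikov algebras}\label{S:rigid}

\subsection{The isotropy algebra of a point}
Let $X$ be a curve over $k$, and let $p$ be a $k$-rational point with
local parameter $z$. Let $\h\subset\L_X$ be the subalgebra of fields
vanishing at $p$, and let $V$ be the one-dimensional $\h$-module
$\L_X/\h$.

For a finite set $J$, the space $M_J=\h^{\otimes J}$ is a finitely
generated module over $\O(X^J)$. For a closed subset $Z\subseteq X^J$ with
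ideal $I_Z$, let $\Gamma_J(Z)$ be the space of linear forms on $M_J$ which
vanish on $I_Z^nM_J$ for some $n$. Let $E\subset\h^*$ be the space of
forms which depend only on a finite jet at $p$.

\begin{lemma}\label{L:supp}
\textup{(a)} $\Gamma_J(Z\cap Z')=\Gamma_J(Z)\cap\Gamma_J(Z')$ and
$\Gamma_J(Z\cup Z')=\Gamma_J(Z)+\Gamma_J(Z')$.

\textup{(b)} If $J=J_0\sqcup J_1$ and $Z\subseteq X^{J_1}$, then
$\Gamma_J(\{p\}^{J_0}\times Z)=E^{\otimes J_0}\otimes\Gamma_{J_1}(Z)$.

\textup{(c)} Let $\delta:X^J\to X^{J\sqcup\{j'\}}$ repeat the coordinate
$j$, and let $\beta:M_{J\sqcup\{j'\}}\to M_J$ take the bracket of the
factors $j$ and $j'$. If $\gamma\in\Gamma_J(Z)$, then
$\gamma\circ\beta\in\Gamma_{J\sqcup\{j'\}}(\delta(Z))$.
\end{lemma}

\begin{proof}
(a) The first equality is clear. Write $M=M_J$, $I=I_Z$, $I'=I_{Z'}$, and
let $\gamma$ vanish on $(II')^nM$. By the Artin-Rees lemma,
$I^mM\cap I'^nM\subseteq(II')^nM$ for large $m$. So $\gamma$ is a form on
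a subspace of $M/I^mM\oplus M/I'^nM$. Extending it to the whole sum gives
the required decomposition.

(b) The quotients of $\h$ by powers of the ideal of $p$ have finite
dimension, and $E$ is the union of their duals.

(c) We have $[fx,hy]=fh[x,y]+f\,x(h)\,y-h\,y(f)\,x$. Hence, for a function
$\varphi$ and a pure tensor $\mu$, the element $\beta(\varphi\mu)$ is a
sum of terms $\delta^*(\varphi')\mu'$, where $\varphi'$ is $\varphi$ or a
first derivative of $\varphi$. Therefore $\beta$ maps
$I_{\delta(Z)}^{n+1}M_{J\sqcup\{j'\}}$ into $I_Z^nM_J$.
\end{proof}

\begin{proposition}\label{P:iso}
$\H^q(\h,V)=0$ for all $q\ge0$.
\end{proposition}

\begin{proof}
Let $Z^r_J\subseteq X^J$ be the closed set where the coordinates take at
most $r$ values different from $p$, with $Z_J^{-1}=\emptyset$. Choose a
basis vector of $V$. Let $C_r$ consist in degree $q$ of the alternating
forms in $\Gamma_J(Z^r_J)$, $J=\{1,\dots,q\}$. The algebra $\h$ acts on
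$V$ through an element of $E$. So by Lemma~\ref{L:supp}(b),(c), the $C_r$
are subcomplexes of $C^*(\h,V)$. Their union is the whole complex, and
$C_{-1}=0$. It is enough to show that each $C_r/C_{r-1}$ is acyclic.

The complex $C_0=\bigwedge^*E\otimes V$ is the continuous cochain complex
of $zk[[z]]\partial$. The field $z\partial$ acts diagonalizably on $E$
with eigenvalues $0,-1,-2,\dots$, and on $V$ by $-1$. So it acts
invertibly on $C_0$. By Cartan's formula this action is homotopic to zero.
Hence $C_0$ is acyclic.

Let $\Delta^r_J\subseteq X^J$ be the set where the coordinates take at
most $r$ values in all, and put
\[
Q^r_J=\Gamma_J(\Delta^r_J)\big/\Gamma_J(\Delta^r_J\cap Z^{r-1}_J).
\]
By Lemma~\ref{L:supp}(c), the alternating parts of these spaces form a
subquotient complex $Q^r$ of $C^*(\h,k)$. We have
\[
Z^r_J=\bigcup_{J=J_0\sqcup J_1}\{p\}^{J_0}\times\Delta^r_{J_1}.
\]
At a point common to two different pieces, $p$ is one of the at most $r$
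values taken by the $J_1$-coordinates of one of them. So different pieces
meet inside $Z^{r-1}_J$. Moreover, a piece meets $Z^{r-1}_J$ in
$\{p\}^{J_0}\times(\Delta^r_{J_1}\cap Z^{r-1}_{J_1})$. Now
Lemma~\ref{L:supp}(a),(b) gives
\[
\Gamma_J(Z^r_J)/\Gamma_J(Z^{r-1}_J)
=\bigoplus_{J=J_0\sqcup J_1}E^{\otimes J_0}\otimes Q^r_{J_1}.
\]
Passing to alternating parts, we see that the exterior product of cochains
induces a bijection $C_0\otimes Q^r\to C_r/C_{r-1}$. It is a map of
complexes by the Leibniz rule. Since $C_0$ is acyclic, so is
$C_r/C_{r-1}$.
\end{proof}

Expansion at $p$ makes $k[[z]]\partial$ an $\L_X$-module. This module is
coinduced from $V$. Indeed, choose $\xi\in\L_X$ with $\xi(p)\ne0$. The
powers of $\xi$ form a basis of $U(\L_X)$ over $U(\h)$, and a formal field
$y$ corresponds bijectively to the sequence of values
$((\ad\xi)^ny)(p)$. Shapiro's lemma therefore gives
\begin{equation}\label{E:formal}
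\H^*(\L_X,k[[z]]\partial)=0.
\end{equation}

\subsection{The adjoint module}
Let $Y$ be a complex curve. Write $\O=\O(Y)$ and $\L=\L_Y$, and let
$\Omega$ be the module of regular $1$-forms. Let $\D$ be the space of
differential operators $\Phi:\L\to\O$. It is an $\O$-module by
multiplication on the values. It is projective, since its filtration by
order has invertible quotients. The algebra $\L$ acts $\O$-linearly on
$\D$ by $x\cdot\Phi=-\Phi\circ\ad x$. For any $\O$-module $P$ it acts on
$\Hom_\O(\D,P)$ by $(x\cdot\lambda)(\Phi)=\lambda(\Phi\circ\ad x)$.

We use the Spencer sequence
\begin{equation}\label{E:spencer}
0\to\L\xrightarrow{\ j\ }\Hom_\O(\D,\O)
\xrightarrow{\ \nabla\ }\Hom_\O(\D,\Omega)\to0,
\end{equation}
where $j(y)(\Phi)=\Phi(y)$ and
$(\nabla\lambda)(\Phi)(\xi)=\xi(\lambda(\Phi))-\lambda(\xi\circ\Phi)$ for
$\xi\in\L$. Both maps are $\L$-linear, and $\nabla j=0$. Locally, $\D$ has
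a basis $\xi^n\circ\Phi_0$, $n\ge0$, with $\Phi_0$ of order zero. The
equation $\nabla\lambda=\mu$ is then a recursion for the values
$\lambda(\xi^n\circ\Phi_0)$. So its solutions correspond bijectively,
locally and hence globally, to their restrictions to the operators of
order zero, that is, to elements of $\L$. Thus \eqref{E:spencer} is exact.

\begin{theorem}\label{T:rigid}
For every complex curve $Y$ we have $\H^q(\L_Y,\L_Y)=0$ for all $q\ge0$.
In particular, $\L_Y$ is infinitesimally and formally rigid.
\end{theorem}

\begin{proof}
The chain complex $G_*=\bigwedge^*_\C\L\otimes_\C\D$ is a complex of
projective $\O$-modules, and
\[
C^*(\L,\Hom_\O(\D,P))=\Hom_\O(G_*,P).
\]
Let $k$ be the residue field of a closed point or of the generic point of
$Y$. This point defines a $k$-rational point $p$ of $X=Y\otimes_\C k$. The
space $\D\otimes_\O k$ consists of the forms on $\L_X=\L\otimes_\C k$
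which depend on a finite jet at $p$. Its dual is $k[[z]]\partial$. So the
dual of $G_*\otimes_\O k$ is $C^*(\L_X,k[[z]]\partial)$, and
$G_*\otimes_\O k$ is exact by \eqref{E:formal}.

Localize $G_*$ at a closed point. Exactness of the closed fiber shows that
a local parameter acts bijectively on the homology. This homology
therefore equals that of the generic fiber, which is zero. Hence $G_*$ is
exact. An exact complex of projective modules which is bounded below is
contractible. So $\H^*(\L,\Hom_\O(\D,P))=0$ for every $P$. The long exact
sequence of \eqref{E:spencer} finishes the proof.
\end{proof}

\section{Krichever-Novikov algebras and their subalgebras}\label{S:kn}

\subsection{Wronskians}
For vector fields given locally by $x_i=f_i\partial$, let
$w(x_1,x_2,x_3)$ be the determinant with rows $(f_i)$, $(f_i')$,
$(f_i'')$. We call it a \emph{Wronskian}. For every field $y$,
\begin{equation}\label{E:wr}
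\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,
\ad x_{\sigma(1)}\ad x_{\sigma(2)}\ad x_{\sigma(3)}\,y
=-2\,w(x_1,x_2,x_3)\,y .
\end{equation}
Both sides are multilinear differential polynomials with constant
coefficients, so it suffices to check this on $l_a,l_b,l_c$ and $y=l_n$.
The left side is then $l_{a+b+c+n}$ times a polynomial of degree at most
three which is alternating in $a,b,c$. Such a polynomial is a constant
multiple of $(b-a)(c-a)(c-b)$. On the other hand,
$w(l_a,l_b,l_c)=(b-a)(c-a)(c-b)z^{a+b+c}$. The choice
$(a,b,c,n)=(-1,0,1,0)$ gives the constant $-2$.

In particular, $w$ does not depend on the coordinate. Expanding the
determinant gives
\begin{equation}\label{E:wr2}
w(fx_1,fx_2,fx_3)=f^3w(x_1,x_2,x_3),\qquad w(x,fx,f^2x)=2\,x(f)^3 .
\end{equation}
We also use the identity $x(f)\,y=y(f)\,x$, valid in dimension one.

\subsection{Subalgebras of finite codimension}
For a subalgebra $\g\subseteq\L_X$, let $Z(\g)$ be the set of common zeros
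of its elements.

\begin{lemma}\label{L:sub}
Let $X$ be a curve over $k$, and let $\g\subseteq\L_X$ be a subalgebra of
finite codimension.

\textup{(a)} The largest ideal $I\subseteq\O(X)$ with $I\L_X\subseteq\g$
is non-zero and $\g$-stable. Its zero set is $Z(\g)$.

\textup{(b)} The span of the Wronskians of elements of $\g$ contains a
non-zero ideal of $\O(X)$. For $\g=\L_X$ it equals $\O(X)$.

\textup{(c)} Every isomorphism from $\g$ to a subalgebra of finite
codimension in $\L_{X'}$ is induced by an isomorphism $X\cong X'$.
\end{lemma}

\begin{proof}
(a) The space $\g_1=\{x\in\g\mid[x,\L_X]\subseteq\g\}$ has finite
codimension. So there are $x\ne0$ and a non-constant $f$ with
$x,fx\in\g_1$. Then $2x(f)y=[x,fy]-[fx,y]\in\g$ for all $y\in\L_X$. Hence
$I\neq0$. The formula $x(h)y=[x,hy]-h[x,y]$ shows that $I$ is $\g$-stable.
A field which does not vanish at a zero of $I$ would lower the order of
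$I$ there. So the zeros of $I$ lie in $Z(\g)$. The converse is clear.

(b) Polarize the second formula of \eqref{E:wr2} in $x\in I\L_X$. It
follows that the span contains all products $x_1(f)x_2(f)x_3(f)$ with
$x_i\in I\L_X$. For non-constant $f$ these span a non-zero ideal. If
$I=\O(X)$, the ideals obtained for varying $f$ have no common zero.

(c) By \eqref{E:wr}, the unital algebra generated by the Wronskians is a
subalgebra of $\operatorname{End}_k(\g)$ defined by the bracket alone. By
(b), its normalization is $\O(X)$. The action of $\g$ on it is also
determined by the bracket, since $x(f)=[\ad x,f]$ in
$\operatorname{End}_k(\g)$.
\end{proof}

\section{The deformations of linear growth}\label{S:geom}

In this section $Y$ is a complex curve, and $A$ is the local ring of $S$
at $0$, with local parameter $t$.

\subsection{Families of curves}
By a \emph{family} we mean a smooth affine $A$-scheme $\X$ whose special
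fiber is $Y$ and whose generic fiber is a curve $X$ over $K$. Put
$\L_\X=\Der_A\O(\X)$. This is an invertible $\O(\X)$-module, and
$\L_\X/t\L_\X=\L_Y$. Call a subalgebra $\g\subseteq\L_X$ \emph{admissible}
if it has finite codimension and the closure of $Z(\g)$ in $\X$ does not
meet $Y$. Put
\[
L(\X,\g)=\g\cap\L_\X .
\]

\begin{proposition}\label{P:fam}
If $\g$ is admissible, then $L(\X,\g)$ is a deformation of $\L_Y$ of
linear growth, with generic fiber $\g$.
\end{proposition}

\begin{proof}
A smooth algebra with geometrically integral fibers is a projective module
over its base \cite[I, Prop.~3.3.1]{RG}. So $\L_\X$ is projective over the
principal ideal domain $A$, and its submodule $L=L(\X,\g)$ is free. Since
$L\cap t\L_\X=tL$, the space $L/tL$ embeds in $\L_Y$. By admissibility,
the ideal $I$ of Lemma~\ref{L:sub}(a) contains some $f\in\O(\X)$ with
$f\equiv1\pmod t$. Then $f\L_\X\subseteq L$, so $L/tL=\L_Y$. Finally,
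$L_K=\g\subseteq\L_X$ has linear growth.
\end{proof}

\begin{corollary}
Every $\L_Y$ has a global deformation over the affine line in which no
other fiber is isomorphic to $\L_Y$. Thus every Krichever-Novikov algebra
is formally rigid but not globally rigid.
\end{corollary}

\begin{proof}
Choose a finite map $u:Y\to\Aff^1$. Take the vertical vector fields on
$\{(y,t)\mid tu(y)\ne1\}\subset Y\times\Aff^1$. They form a free
$\C[t]$-module, as above. The curves over $t\neq0$ have more punctures
than $Y$, so Lemma~\ref{L:sub}(c) applies.
\end{proof}

\subsection{The function algebra of a deformation}
Now let $L$ be an arbitrary deformation of $\L_Y$ over $A$. By
Theorem~\ref{T:rigid} we may identify its completion with $\L_Y[[t]]$.
Since $L$ is free,
\begin{equation}\label{E:free}
L\otimes_A\C[[t]]\to\L_Y[[t]]\ \text{ is injective}.
\end{equation}
The algebra $\L_Y[[t]]$ is a module over the regular domain
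$\Oh=\O(Y)[[t]]$, and acts on it by derivations. The identities of
Section~\ref{S:kn} extend to it. Define
\[
R=\{f\in\Oh\mid fL\subseteq L\},\qquad R_K=R\otimes_AK,
\]
and let $F\subset\C(Y)((t))$ be the field of fractions of $R$.

\begin{lemma}\label{L:R}
\textup{(a)} The $A$-algebra $R$ is $L$-stable, contains the Wronskians of
elements of $L$, and maps onto $\O(Y)$.

\textup{(b)} If $x\in L$ is non-zero and $f\in F$ satisfies $x(f)=0$, then
$f\in K$. In particular, $K$ is algebraically closed in $F$.
\end{lemma}

\begin{proof}
(a) Use $x(f)y=[x,fy]-f[x,y]$, then \eqref{E:wr}, and then
Lemma~\ref{L:sub}(b) for $\L_Y$.

(b) Write $x=h\xi$, where $h\in\C(Y)((t))$ and $\xi\in\L_Y$ are non-zero.
Then $\xi$ kills every coefficient of $f$, so $f\in\C((t))$. Write $f=a/b$
with $a,b\in R$. The elements $ax,bx\in L$ are linearly dependent over
$\C((t))$. By \eqref{E:free} they are dependent over $K$. Hence $f\in K$.
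Elements algebraic over $K$ are killed by $x$, which gives the last claim.
\end{proof}

Fix a non-zero $x\in L$. Fix also a Wronskian $u$ of three elements of $L$
whose image in $\O(Y)$ is not constant. Then $u$ is transcendental over
$K$. By Lemma~\ref{L:R}(b), an element $y\in L_K$ is determined by $y(u)$.

\subsection{The generic fiber}
Write $\g=L_K$. By \eqref{E:wr}, for any filtration of $\g$,
multiplication by a given Wronskian raises the filtration degree by a
bounded amount.

\begin{lemma}\label{L:trdeg}
If $\g$ has a filtration with $\dim\g_{(n)}=o(n^2)$, then $F$ is algebraic
over $K(u)$. If moreover $\g$ is finitely generated, then it has linear
growth.
\end{lemma}

\begin{proof}
Suppose that $f\in R$ is transcendental over $K(u)$. So is $u_1=f^3u$,
which is a Wronskian by \eqref{E:wr2}. The $n^2$ elements $u^iu_1^jx$,
$0\le i,j<n$, are linearly independent. They lie in $\g_{(an+b)}$ for some
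constants $a,b$. This is a contradiction.

Let $x_1,\dots,x_r$ generate $\g$. The field
$F'=K(u,x_1(u),\dots,x_r(u))$ is finite over $K(u)$. It is stable under
each $x_i=x_i(u)\,d/du$, and $\g$ acts faithfully on it. Remove the poles
of $u$ and of the $x_i$ from the projective model of $F'$. Then $\g$
embeds in the Krichever-Novikov algebra of the resulting curve.
\end{proof}

\begin{proposition}\label{P:gen}
If $\g$ has linear growth, there is a curve $X$ over $K$ with function
field $F$ such that $R_K\subseteq\O(X)$ and $\g\subseteq\L_X$, both with
finite codimension.
\end{proposition}

\begin{proof}
Let $\dim\g_{(n)}\le c(n+1)$. We use the following count twice. If, for
some $b$ and all $n$, the space $\g_{(an+b)}$ contains $dn$ independent
elements, then $d\le ca$.

Let $f_1,\dots,f_d\in R$ be linearly independent over $K(u)$. The elements
$u^jf_ix$, $0\le j<n$, are independent and lie in $\g_{(an+b)}$, where $a$
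depends only on $u$. So $d$ is bounded. Hence $F$ is finite over $K(u)$.
Let $\overline X$ be its smooth projective model. It is geometrically
connected by Lemma~\ref{L:R}(b).

Let $R'\subseteq R_K$ be a finitely generated $K$-subalgebra with field of
fractions $F$. Let $\Sigma$ be the finite set of poles of its elements.
Then $R'$ has finite codimension in its normalization
$\O(\overline X\setminus\Sigma)$. By Riemann-Roch, for each $P\in\Sigma$
it therefore contains a non-constant function whose only pole is $P$.

Let $P_1,\dots,P_d\in\Sigma$ be neither zeros nor poles of $x$, and let
$f_1,\dots,f_d$ be such functions for these points. The iterated
derivative $x^j(f_i)$ is regular at $P_l$ for $l\ne i$. Its pole order at
$P_i$ increases strictly with $j$. So the elements
\[
(\ad x)^j(f_ix)=x^j(f_i)\,x,\qquad 1\le i\le d,\quad 0\le j<n,
\]
are independent. They lie in $\g_{(an+b)}$, where $a$ depends only on $x$.
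Hence $|\Sigma|$ is bounded independently of $R'$.

Choose $R'$ with $\Sigma$ maximal, and put
$X=\overline X\setminus\Sigma$. Then $R'\subseteq R_K\subseteq\O(X)$. So
$R_K$ is Noetherian, has finite codimension in $\O(X)$, and has
normalization $\O(X)$. A derivation of a Noetherian domain containing
$\mathbb Q$ preserves its normalization \cite{Se}. Thus
$\g\subseteq\L_X$. The codimension is finite because $\g\supseteq R_Kx$.
\end{proof}

\subsection{The family of a deformation}
Keep the assumptions of Proposition~\ref{P:gen}. The ring $\Oh[1/t]$ is
normal and contains $R_K$, so it contains $\O(X)$. Put
$B=\O(X)\cap\Oh$. This ring is normal and contains $R$. Hence
$B[1/t]=\O(X)$ and $B/tB=\O(Y)$.

\begin{proposition}\label{P:model}
$\X=\Spec B$ is a family, $\g$ is admissible, and $L=L(\X,\g)$.
\end{proposition}

\begin{proof}
Choose a finitely generated $A$-subalgebra $B'\subseteq B$ which satisfies
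$B'[1/t]=\O(X)$ and maps onto $\O(Y)$. Replacing it by its normalization,
we may assume that $B'$ is normal.

Let $y\in Y$ be a closed point with local parameter $z$, and let
$\mathfrak q$ be the corresponding maximal ideal of $B'$. The inclusion
$B'\subseteq\Oh$ induces a map $\widehat{B'_{\mathfrak q}}\to\C[[z,t]]$.
It is surjective, since the image of $\mathfrak q$ generates the maximal
ideal. The ring $B'_{\mathfrak q}$ is normal, is essentially of finite
type over $\C$, and has dimension at most two. By Zariski's theorem on
analytic normality \cite[Ch.~VIII, \S13]{ZS}, its completion is a domain.
So the map is an isomorphism. It follows that
$B'_{\mathfrak q}/tB'_{\mathfrak q}=\O_{Y,y}$.

Thus $Y$ is an open and closed subscheme of the divisor $t=0$ in
$\Spec B'$. The rest of this divisor is again an effective Cartier
divisor, so its complement $\X'$ in $\Spec B'$ is affine. The scheme $\X'$
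is flat and of finite type over $A$, with fibers $X$ and $Y$. Hence it is
a family.

The morphism $\Spec\Oh\to\Spec B'$ sends all closed points into $Y$, so it
factors through $\X'$. The inclusion $\O(\X')\subseteq\Oh$ is an
isomorphism modulo $t$. Therefore
$\O(\X')=\O(\X')[1/t]\cap\Oh=B$, that is, $\X'=\X$.

The algebra $L$ preserves $\O(X)$ and $\Oh$, so $L\subseteq\L_\X$. The
induced map $L/tL\to\L_\X/t\L_\X$ is the identity of $\L_Y$. Its
injectivity gives $L=\g\cap\L_\X$. Its surjectivity shows that the
elements of $L$ have no common zero on $Y$. They all vanish on the closure
of $Z(\g)$, so $\g$ is admissible.
\end{proof}

We can now state the result of this section.

\begin{theorem}\label{T:geom}
Let $Y$ be a complex curve, and let $A$ be the local ring of a point on a
complex curve.

\textup{(a)} The deformations of $\L_Y$ over $A$ of linear growth are, up
to isomorphism, exactly the algebras $L(\X,\g)$ with $\g$ admissible. The
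Lie $A$-algebra determines the pair $(\X,\g)$ up to isomorphism.

\textup{(b)} If such a deformation has a simple generic fiber, then it is
the full algebra $\L_\X$.

\textup{(c)} A deformation has linear growth if it is almost-graded with
homogeneous summands of bounded rank. It also has linear growth if its
generic fiber is finitely generated of Gelfand-Kirillov dimension less
than two.
\end{theorem}

\begin{proof}
(a) The first claim follows from Propositions~\ref{P:fam}, \ref{P:gen} and
\ref{P:model}. By Lemma~\ref{L:sub}(c), $L=L(\X,\g)$ determines $X$ and
the embedding $\g\subseteq\L_X$. Let $v$ be the order of vanishing along
$Y$. For a non-zero $f$ in the algebra generated by the Wronskians of
$\g$, the number $v(f)$ is the largest $n$ with $fL\subseteq t^nL$. So $L$
determines $v$, and hence $\O(\X)=\{f\in\O(X)\mid v(f)\ge0\}$.

(b) If $\g\ne\L_X$, then $I^2\L_X$ is a proper non-zero ideal of $\g$,
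with $I$ as in Lemma~\ref{L:sub}(a).

(c) See Section~\ref{S:def} and Lemma~\ref{L:trdeg}.
\end{proof}

\section{The jumps of the Witt algebra}\label{S:jump}

\subsection{The families over the affine line}
The \emph{degree} of a non-zero field $f\partial\in\C((z))\partial$ is
$\ord f-1$. A subspace of countable dimension has a basis whose elements
have distinct degrees. To construct it, run through a spanning sequence,
and subtract from each new vector multiples of the finitely many earlier
basis vectors until it vanishes or has a new degree. The same applies to
functions and their orders.

Let $\g\subset\C((z))\partial$ be a subalgebra of countable dimension
whose set of degrees is $\Z$ or $\{n\ge-1\}$. Choose a basis
$V_n=l_n+(\text{higher terms})$. Then
\[
[V_n,V_m]=(m-n)V_{n+m}+\sum_{i>0}c^i_{nm}V_{n+m+i},
\]
where the sum is finite. On $\bigoplus_n\C[t]V_n$ define
\begin{equation}\label{E:rees}
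[V_n,V_m]_t=(m-n)V_{n+m}+\sum_{i>0}t^ic^i_{nm}V_{n+m+i}.
\end{equation}
For $t\neq0$ this is the bracket of $\g$ in the basis $t^{-n}V_n$. Hence
the Jacobi identity holds for all $t$. The fiber at $t=0$ is $\W$ or
$\L_{\Aff^1}$, respectively.

\begin{proposition}\label{P:exist}
Let $X$ be a complex curve, and let $\g\subseteq\L_X$ be a subalgebra of
finite codimension. There is a deformation of $\L_{\Aff^1}$ over $\C[t]$
all of whose fibers at $t\ne0$ are isomorphic to $\g$. If $X$ has at least
two punctures, there is also such a deformation of $\W$.
\end{proposition}

\begin{proof}
In the first case choose $P\in X\setminus Z(\g)$. In the second let $P$ be
a puncture. Expand $\g$ at $P$. In both cases there is a puncture
$Q\ne P$, at which the elements of $I\L_X\subseteq\g$ may have arbitrary
poles. By Riemann-Roch, the set of degrees is $\{n\geq-1\}$ or $\Z$,
respectively. Now use \eqref{E:rees}.
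\end{proof}

\subsection{The degenerations of a fixed curve}
Let $A$ be local again.

\begin{lemma}\label{L:degen}
Let $X'$ be a complex curve. Let $\X$ be a family with special fiber $Y$
and generic fiber $X'\otimes_\C K$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\O(\X)=\O(X')\otimes_\C A$ inside $\O(X')\otimes_\C K$;
\item[(ii)] $Y\cong\Aff^1$;
\item[(iii)] $Y\cong\C^*$, and $X'$ has at least two punctures.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the order of vanishing along $Y$, and let a bar denote
reduction to the residue field $\C(Y)$. Then $B=\O(\X)$ consists of the
$f\in\O(X')\otimes K$ with $v(f)\ge0$. We use two observations.
\begin{enumerate}
\item[(1)] If a $K$-basis of $\O(X')\otimes K$ lies in $B$ and has
linearly independent reductions, then it is an $A$-basis of $B$.
\item[(2)] If $\O(Y)\subseteq\C[\eta]\subset\C(Y)$, then $\C[\eta]$ is
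integral over $\O(Y)$. So the two rings are equal, and $Y\cong\Aff^1$.
\end{enumerate}

If $v$ is trivial on $\C(X')$, then reduction is injective on $\O(X')$,
and (1) gives (i). Otherwise $v=m\ord_P$ on $\C(X')$, for some $m\ge1$ and
some $P\in\overline{X'}$. Let $z\in\C(X')$ be a local parameter at $P$,
and let $\eta$ be the reduction of $z/t^m$.

Suppose that $\eta$ is not constant. Choose a basis $f_i$ of $\O(X')$ with
distinct orders $n_i$ at $P$. The reduction of $t^{-mn_i}f_i$ is a
non-zero multiple of $\eta^{n_i}$. By (1), the $\eta^{n_i}$ form a basis
of $\O(Y)$. If $P\in X'$, all $n_i$ are non-negative. If $P$ is the only
puncture, all $n_i$ are non-positive. In both cases (2) gives (ii). If $P$
is one of several punctures, the $n_i$ run through $\Z$ by Riemann-Roch.
This gives (iii).

Suppose that $\eta$ is constant. Work in the $v$-adic completion of the
function field of $\X$. It contains $\C((t))$ as a closed subfield. The
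element $z$ does not lie in $\C((t))$, since otherwise $\C(X')$ would, and
the residue field would be $\C$. So we can choose $a\in\C((t))$ with
$r=v(z-a)$ maximal. Write $z=a+t^r\zeta$. Then $r>m=v(a)$, and $\bar\zeta$
is not constant.

Let $T$ be the closure of $\C((t))[\zeta]$. It contains $z$ and
\[
z^{-1}=a^{-1}\sum_{n\ge0}(-t^r\zeta/a)^n .
\]
Hence it contains $\C(X')$, and therefore $B$. Since $\bar\zeta$ is
transcendental over $\C$, we have $v(\sum a_n\zeta^n)=\min v(a_n)$ on
$\C((t))[\zeta]$. So the elements of $T$ with $v\ge0$ reduce into
$\C[\bar\zeta]$. Now (2) gives (ii).
\end{proof}

\subsection{The classification}

\begin{theorem}\label{T:main}
Let $Y$ be a complex curve, and let $\g\not\cong\L_Y$ be a complex Lie
algebra of linear growth. Then $\L_Y$ jumps to $\g$ if and only if $\g$ is
isomorphic to a subalgebra of finite codimension in $\L_{X'}$ for a
complex curve $X'$, and one of the following holds:
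\begin{enumerate}
\item[(a)] $Y\cong\C^*$, i.e. $\L_Y\cong\W$, and $X'$ has at least two
punctures;
\item[(b)] $Y\cong\Aff^1$.
\end{enumerate}
The curve $X'$ is determined by $\g$, and the base of the deformation can
be taken to be the affine line.
\end{theorem}

\begin{proof}
Existence is Proposition~\ref{P:exist}, and uniqueness of $X'$ is
Lemma~\ref{L:sub}(c). Conversely, let $L$ be a deformation of $\L_Y$ over
$\O(S)$ with $L_s\cong\g$ for all $s\ne0$.

We first compare $\g$ with the generic fiber. Both $L$ and $\g$ have
countable bases. Choose a countable algebraically closed field
$k\subset\C$ over which $S$, the point $0$, and the structure constants of
$L$ and $\g$ are defined. A point $s\in S$ which is not defined over $k$
gives a $k$-embedding $\sigma:k(S)\to\C$. The fiber $L_s$ is obtained by
applying $\sigma$ to the structure constants of $L$. Choose a field
$\widetilde K\supseteq K$ and an embedding $\tau:\C\to\widetilde K$ such
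that $\tau\sigma$ is the inclusion of $k(S)$. As $\tau$ is the identity on
$k$, we get
\begin{equation}\label{E:form}
L_K\otimes_K\widetilde K\cong L_s\otimes_\tau\widetilde K
\cong\g\otimes_\tau\widetilde K\cong\g\otimes_\C\widetilde K .
\end{equation}

So $L_K$ has linear growth. By Theorem~\ref{T:geom}, the localization of
$L$ at $0$ is $L(\X,L_K)$ for a family $\X$ with generic fiber $X$.
Enlarge $k$ so that $X$ and the embedding $L_K\subseteq\L_X$ are defined
over $k(S)$, and choose $s$ again. Applying $\sigma$, we see that
$\g\cong L_s$ has finite codimension in $\L_{X'}$ for a complex curve
$X'$.

By \eqref{E:form} and Lemma~\ref{L:sub}(c), the pairs $(X,Z(L_K))$ and
$(X',Z(\g))\otimes_\C K$ become isomorphic over $\widetilde K$. They are
of finite type, so by the Nullstellensatz they become isomorphic over a
finite extension of $K$. Pull $\X$ back to the normalization of $S$ in
this extension, localized at a point over $0$. We obtain a family with
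special fiber $Y$ and generic fiber $X'\otimes_\C K$, for the new field
$K$. In this family the closure of $Z(\g)\otimes_\C K$ does not meet $Y$.

Apply Lemma~\ref{L:degen}. In case (i) we get $X'\cong Y$ and
$Z(\g)=\emptyset$. Then $\g\cong\L_Y$ by Lemma~\ref{L:sub}(a), which is
excluded. Cases (ii) and (iii) give (b) and (a).
\end{proof}

The families of \cite[Thm.~5.3]{FS} belong to case (a). There $X'$ is an
elliptic curve punctured at $0$ and at a point of order two, or the
projective line with three punctures, or $\C^*$. In the last case $\g$ is
a proper subalgebra.

The Witt algebra never jumps to $\L_X$ if $X$ has one puncture. Such
curves can still occur if their moduli are allowed to vary.

\begin{corollary}
There is a deformation of $\W$ over a local base $A$ whose generic fiber
is the Krichever-Novikov algebra of a curve of genus $g$ with $N\ge1$
geometric punctures if and only if $(g,N)\ne(0,1)$.
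\end{corollary}

\begin{proof}
For $N\ge2$ use Proposition~\ref{P:exist}. For $N=1$ and $g\ge1$, the
equation
\[
y^2=t\,x^{2g+1}+x^2+1
\]
defines a family with special fiber $\C^*$ and generic fiber of type
$(g,1)$. Now apply Proposition~\ref{P:fam}. A curve of type $(0,1)$
becomes $\Aff^1$ over a finite extension of $K$. It is excluded by
Theorem~\ref{T:geom}, Lemma~\ref{L:sub}(c) and Lemma~\ref{L:degen}.
\end{proof}

\subsection{The centrally extended algebras}
Each family \eqref{E:rees} with special fiber $\W$ lifts to a deformation
of the Virasoro algebra. Let
$\gamma(f\partial,h\partial)=\frac1{12}\operatorname{res}(fh'''dz)$ be the
Gelfand-Fuks cocycle on $\C((z))\partial$. Then $\gamma(V_n,V_m)=0$ for
$n+m>0$, and $\gamma(V_{-m},V_m)=\frac1{12}(m^3-m)$. So the central term
$t^{-n-m}\gamma(V_n,V_m)\,c$ is polynomial in $t$ and can be added to
\eqref{E:rees}. The fiber at $t=0$ is the Virasoro algebra. Every other
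fiber is the central extension of $\g$ defined by $\gamma$.

\subsection{The growth condition is sharp}

\begin{proposition}
The Witt algebra jumps, over the affine line, to
$\g=\C[z,z^{-1},e^z]\,\partial$. This algebra is finitely generated and
has Gelfand-Kirillov dimension two. It is not isomorphic to a subalgebra
of any Krichever-Novikov algebra.
\end{proposition}

\begin{proof}
We have $\W\subset\g\subset\C((z))\partial$, so \eqref{E:rees} applies.
Moreover,
\[
w(l_{-1},l_0,l_2)=6z,\qquad w(l_{-2},l_0,l_1)=6z^{-1},\qquad
w(l_{-1},l_0,e^z\partial)=e^z .
\]
By \eqref{E:wr}, the algebra $\g$ is generated by $l_{-2},\dots,l_2$ and
$e^z\partial$. Brackets of length at most $n$ in these generators lie in
the span of the $z^ie^{jz}\partial$ with $|i|\le3n$ and $0\le j\le n$.
Conversely, for any filtration there are $a,b$ such that $\g_{(an+b)}$
contains the $n^2$ independent elements $z^ie^{jz}\partial$,
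$0\le i,j<n$. So the Gelfand-Kirillov dimension is two, and $\g$ does not
have linear growth. In particular, it embeds in no $\L_X$.
\end{proof}

The generic fiber of this family is $\g\otimes\C(t)$, to which the same
count applies. Hence the growth hypothesis cannot be removed from
Theorems~\ref{T:geom} and \ref{T:main}, and the bound two in
Theorem~\ref{T:geom}(c) is best possible.

\end{document}
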